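\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Legendre-type transformations and monodromy data]
{A short proof that Legendre-type transformations \\ preserve the monodromy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\kappa(M)$ be a Legendre-type transformation of a Frobenius manifold~$M$.
D.~Yang proved that $M$ and $S_\kappa(M)$ have the same monodromy data at $z=0$,
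that a calibration of~$M$ induces one of $S_\kappa(M)$, and that in the semisimple
case the Stokes matrices and the central connection matrices agree as well.
We give a short proof of these statements, based on the Hessian matrix of the potential.
The flat coordinates of~$M$ form one column of this matrix, those of $S_\kappa(M)$ form
another, and the differential system that defines the monodromy data does not depend
on which column is chosen.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Frobenius manifolds are the geometric form that B.~Dubrovin~\cite{Du96} gave to the
WDVV equations of two-dimensional topological field theory. Their basic invariants are the
monodromy data of a linear differential system. This note concerns the behaviour of
these invariants under one of the symmetries of the WDVV equations.

Let $M$ be an $n$-dimensional complex manifold whose tangent spaces carry a commutative
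associative product ``$\,\cdot\,$'' with unity~$e$ and a non-degenerate symmetric bilinear
form $\langle\,,\rangle$, all holomorphic, such that the tensor
$c(X,Y,Z)=\langle X\cdot Y,Z\rangle$ is symmetric. Together with a holomorphic vector
field~$E$, the {\it Euler vector field}, these make $M$ a {\it Frobenius manifold of
charge~$D$} if the following hold.
\begin{itemize}
\item[{\bf A1}] The Levi-Civita connection $\nabla$ of $\langle\,,\rangle$ is flat, and $\nabla e=0$.
\item[{\bf A2}] The tensor $\nabla c$ is symmetric in its four arguments.
\item[{\bf A3}] The Lie derivatives along $E$ satisfy $\cL_E(\cdot)=\cdot$ and
$\cL_E\langle\,,\rangle=(2-D)\langle\,,\rangle$.
\end{itemize}
We work on a small ball $B\subset M$, shrunk when necessary, with flat coordinates
$v^1,\dots,v^n$. We write $\p_\alpha=\p/\p v^\alpha$ and
$\eta=(\langle\p_\alpha,\p_\beta\rangle)$, and take $e=\p_\iota$ for some index~$\iota$.
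By~A2, the components of~$c$ are the third derivatives of a function~$F$, the {\it potential}.

Throughout, $\kappa$ is an index for which multiplication by~$\p_\kappa$ is invertible on~$B$.
Dubrovin's {\it Legendre-type transformation} $S_\kappa(M)$ is $B$ with the product, the
unity and the Euler vector field of~$M$, and with the metric
\beq\label{newmetric}
\langle X,Y\rangle^\wedge=\langle X\cdot\p_\kappa,\,Y\cdot\p_\kappa\rangle .
\eeq
It is again a Frobenius manifold~\cite{Du96}, and we mark the objects attached to it with a hat.
Its flat coordinates and potential are described by
\beq\label{legendre}
\sum_{\beta=1}^n\eta_{\alpha\beta}\hat v^\beta=\p_\alpha\p_\kappa F,\qquad
\hat\eta=\eta,\qquad
\hat\p_\alpha\hat\p_\beta\hat F=\p_\alpha\p_\beta F,
\eeq
where $\hat\p_\alpha=\p/\p\hat v^\alpha$. These facts will be reproved below.

The monodromy data of~$M$ consist of two matrices $\mu,R$ and, for semisimple~$M$, of a
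Stokes matrix~$S$ and a central connection matrix~$C$. The invariance of~$\mu$ under
$S_\kappa$ is due to Dubrovin~\cite{Du96}. The main result of Yang's
paper~\cite[Theorems~1 and~2]{Yang} is that $R$, $S$ and~$C$ are invariant too, and that an
explicit formula turns a calibration of~$M$ into one of $S_\kappa(M)$. Our purpose is to give
a simpler proof of this result, which we state in full as Theorems~\ref{thmzero}
and~\ref{thminfty}.

Let us describe the existing approaches. Yang transforms the structure constants by the
inverse Jacobian $\p v/\p\hat v$, and uses the derivative and homogeneity formulas for the
genus zero two-point functions to check the calibration axioms and to find~$\hat\mu$.
From this he concludes that $M$ and $S_\kappa(M)$ have a common fundamental solution; he then
computes the new orthonormal frame in canonical coordinates. He also
notes~\cite[Remark~1]{Yang} that the semisimple case can be extracted from Dubrovin's
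Riemann--Hilbert reconstruction~\cite{Du99}. A coordinate-free approach, which covers more
general transformations, conjugates~$\nabla$ by the operator~$\p_\kappa\cdot$
(David--Strachan~\cite{DS}, Strachan--Stedman~\cite{SS}). There one verifies that the
conjugated connection is metric and torsion-free, and obtains~$\hat\mu$ from a computation
with Lie derivatives; see Liu--Qu--Zhang~\cite[Section~2]{LQZ} and
Bedell--Feigin--Kaminski--Proserpio--Strachan~\cite[Section~3]{BFKPS}.

We start instead from the matrix $H=\eta^{-1}(\p_\alpha\p_\beta F)$. In terms of~$H$,
the system defining the monodromy data is
\[
dy=z\,dH\,y,\qquad \p_z y=\Bigl(E(H)+\frac{\mu}{z}\Bigr)y ,
\]
and no coordinates appear in it. By~\eqref{legendre}, $S_\kappa$ keeps~$H$ and takes its
$\kappa$th column as the new coordinates. So the coincidence of the two systems, which
in~\cite{Yang} follows the work on calibrations, can be established first. Each of the
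computations mentioned above is then replaced by an observation.
\begin{itemize}
\item The equality $\hat\mu=\mu$ and the new charge are read off from one column of the
$z$-equation at first order in~$z$.
\item The new calibration is read off from one row of the old fundamental solution.
\item The transition matrix to the orthonormal frame need not be computed, because $E(H)$
and~$\eta$ determine it up to signs.
\end{itemize}
We need no inverse Jacobian, no identities for two-point functions, no calculus of
connections and no reconstruction theorem.

The idea of treating such a matrix~$H$ as the primary object, and of getting flat coordinates
by applying it to a primitive vector, is not ours. It comes from the work of Losev and Manin
on the commutativity equations~\cite{LM00, LM03} (see also~\cite{SZ}), and is closely related
to the primitive forms of K.~Saito~\cite{Saito} and to Sabbah's infinitesimal period
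mappings~\cite{Sabbah}. Our contribution is the short derivation of Yang's theorems from this
point of view.

Section~\ref{secreview} contains the definitions. The proof occupies
Sections~\ref{seclegendre} and~\ref{secmono}, and Section~\ref{secexample} illustrates it
on an example.

\section{Review of the monodromy data}\label{secreview}
This section puts the definitions of~\cite{Du96, Du99, DZ} into matrix notation, with the
conventions of~\cite{Yang}. We quote only the standard facts that are needed to define
the monodromy data.

Let $v=(v^1,\dots,v^n)^T$, so that $X(v)$ is the column of components of a tangent vector~$X$
and $\langle X,Y\rangle=X(v)^T\eta\,Y(v)$. We denote by $\delta_\alpha$ the $\alpha$th column
of the identity matrix~$I$, and by~$d$ the differential along~$B$. As in~\cite{Yang}, the
Euler vector field is assumed to have the form
\beq\label{euler}
E(v)=\Bigl(1-\frac D2-\mu\Bigr)v+r,\qquad \mu=\diag(\mu_1,\dots,\mu_n),
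\eeq
with $\mu$ and $r$ constant, $\mu_\iota=-D/2$ and $r^\iota=0$. For any vector field of this
form, $\cL_E\langle\,,\rangle$ has Gram matrix $(2-D)\eta-\mu\eta-\eta\mu$. So the second
identity in~A3 is equivalent to
\beq\label{skew}
\mu\eta+\eta\mu=0 .
\eeq

Let $\omega$ be the matrix-valued one-form whose value on~$X$ is the matrix of multiplication
by~$X$, and let $\cU$ be its value on~$E$:
\beq\label{omega}
(X\cdot Y)(v)=\omega(X)\,Y(v),\qquad \cU=\omega(E).
\eeq
The differential system of the extended Dubrovin connection is
\beq\label{system}
dy=z\,\omega\,y,\qquad \p_z y=\Bigl(\cU+\frac\mu z\Bigr)y .
\eeq

\subsection{The Fuchsian singular point}
The system~\eqref{system} has a fundamental solution $\cY_0=\Theta(z)z^\mu z^R$ in which
$\Theta$ is holomorphic on $B\times\CC$, $R=\sum_{s\ge1}R_s$ is a finite sum of constant
matrices, and
\beq\label{normal}
\Theta(0)=I,\quad \Theta(-z)^T\eta\,\Theta(z)=\eta,\quad
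[\mu,R_s]=sR_s,\quad R_s^T\eta=(-1)^{s+1}\eta R_s .
\eeq
We call any such solution {\it normalized}; the pair $(\mu,R)$ is then a choice of
{\it monodromy data at $z=0$}. Since $z^\mu Rz^{-\mu}=\sum_s R_sz^s$, the
equations~\eqref{system} for~$\cY_0$ amount to
\beq\label{Theta}
d\Theta=z\,\omega\,\Theta,\qquad
z\,\p_z\Theta+[\Theta,\mu]+\Theta\sum_{s\ge1}R_sz^s=z\,\cU\,\Theta .
\eeq

A {\it calibration associated to $(\mu,R)$} is a row vector
$\theta(z)=\sum_{m\ge0}(\theta_{1,m},\dots,\theta_{n,m})z^m$, with coefficients holomorphic
on~$B$, such that
\beq\label{calib}
\theta(0)=v^T\eta,\qquad d\theta=dv^T\eta\,\Theta,\qquad
e(\theta_{\alpha,m+1})=\theta_{\alpha,m}
\eeq
for all $\alpha,m$ and some normalized solution $\Theta z^\mu z^R$. To compare this with the
componentwise definition in~\cite[Section~2]{Yang}, note that
$(\eta\Theta)_{\beta\alpha}=\sum_m\p_\beta\theta_{\alpha,m}z^m$. The recursion and the
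orthogonality relation imposed there are the first equation of~\eqref{Theta} and the second
of~\eqref{normal}. The homogeneity condition is the second equation of~\eqref{Theta}
multiplied by~$\eta$, in view of~\eqref{skew} and $z\,\cU\Theta=E(\Theta)$.\footnote{Convergence
in~$z$ is not an extra condition. A formal solution of~\eqref{Theta} is entire at one point
of~$B$, because the only finite singularity $z=0$ is Fuchsian, and it is then holomorphic on
$B\times\CC$ by the first equation.}

The {\it genus zero two-point functions} of a calibration are defined by
\beq\label{twopoint}
\sum_{k,l\ge0}\Omega_{\alpha,k;\beta,l}\,z^kw^l
=\biggl(\frac{\Theta(z)^T\eta\,\Theta(w)-\eta}{z+w}\biggr)_{\alpha\beta}.
\eeq
We use them only to state Theorem~\ref{thmzero} in its original form.

\subsection{The irregular singular point}\label{subsecirr}
The manifold $M$ is {\it semisimple} if its generic tangent algebra has no nilpotents.
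In that case take $B$ in the open set where the eigenvalues $u_1,\dots,u_n$ of~$\cU$ are
pairwise distinct. They form the {\it canonical coordinates}; the vectors $\p/\p u_i$ are
orthogonal idempotents with sum~$e$. Choose square roots $h_i$ of
$\langle\p/\p u_i,\p/\p u_i\rangle$, and define $\Psi=(\psi_{i\alpha})$ by
$\p_\alpha=\sum_i\psi_{i\alpha}h_i^{-1}\,\p/\p u_i$. Then
\beq\label{Psi}
\Psi\,\cU\,\Psi^{-1}=U:=\diag(u_1,\dots,u_n),\qquad \Psi^T\Psi=\eta,\qquad \psi_{i\iota}=h_i .
\eeq
Replacing $h_i$ by $-h_i$ changes the sign of the $i$th row of~$\Psi$.

For $\tilde y=\Psi y$ and $V=\Psi\mu\Psi^{-1}$, the system~\eqref{system} becomes
\beq\label{gauged}
d\tilde y=(z\,dU+d\Psi\,\Psi^{-1})\,\tilde y,\qquad
\p_z\tilde y=\Bigl(U+\frac Vz\Bigr)\tilde y .
\eeq
It has exactly one formal solution of the shape $Y_{\rm formal}=(I+O(z^{-1}))e^{zU}$.
Let $\ell=e^{\sqrt{-1}\,\phi}\,\mathbb{R}$ be an oriented line which is {\it admissible},
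meaning that ${\rm Re}\,z(u_i-u_j)\neq0$ for $z\in\ell\setminus\{0\}$ and $i\neq j$.
For small $\varepsilon>0$, the $z$-equation has unique solutions $Y_{\rm right}$ and
$Y_{\rm left}$ asymptotic to $Y_{\rm formal}$ as $z\to\infty$ in the sectors
$-\pi-\varepsilon<\arg z-\phi<\varepsilon$ and $-\varepsilon<\arg z-\phi<\pi+\varepsilon$,
respectively~\cite{BJL, Du99}. The {\it Stokes matrix}~$S$ and the {\it central connection
matrix}~$C$ are defined by
\beq\label{SC}
Y_{\rm left}=Y_{\rm right}\,S,\qquad Y_{\rm right}=\Psi\,\cY_0\,C
\qquad (|\arg z-\phi|<\varepsilon).
\eeq

\section{Legendre-type transformations in matrix form}\label{seclegendre}
Our aim here is to show that $M$ and $S_\kappa(M)$ have the same system~\eqref{system}.
Fix a normalized solution $\cY_0=\Theta z^\mu z^R$ for~$M$; if $M$ is calibrated, take the one
in~\eqref{calib}. Define a matrix~$H$ and a column~$\hat v$ by
\beq\label{defH}
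\Theta=I+zH+O(z^2),\qquad \hat v=H\delta_\kappa .
\eeq

\begin{lemma}\label{lemH}
The matrix $H$ satisfies
\beq\label{H}
dH=\omega,\qquad H^T\eta=\eta H,\qquad E(H)=H+[H,\mu]+R_1 .
\eeq
\end{lemma}
\begin{proof}
Take the coefficient of~$z$ in the two equations~\eqref{Theta} and in
$\Theta(-z)^T\eta\,\Theta(z)=\eta$, and use $\cU=\omega(E)=E(H)$.
\end{proof}

By the first two identities, $\eta H$ is the Hessian of a potential~$F$, and
by~\eqref{twopoint} its entries are $\Omega_{\alpha,0;\beta,0}$. So $\hat v$ consists of the
functions in~\eqref{legendre}, with the same additive constants as in~\cite{Yang}.

\begin{prop}[cf.~\cite{Du96, Yang}]\label{propsame}
$S_\kappa(M)$ is a Frobenius manifold of charge $\hat D=-2\mu_\kappa$, with flat
coordinates~$\hat v$ and unity $e=\hat\p_\kappa$. With respect to these coordinates,
\beq\label{same}
\hat\eta=\eta,\qquad \hat\omega=\omega,\qquad \hat\cU=\cU,\qquad \hat\mu=\mu
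\qquad\text{on } B.
\eeq
\end{prop}
\begin{proof}
By $dH=\omega$ and~\eqref{omega}, every tangent vector~$X$ satisfies
\beq\label{key}
X(\hat v)=\omega(X)\,\delta_\kappa=(X\cdot\p_\kappa)(v).
\eeq
As $\p_\kappa\cdot$ is invertible, $\hat v$ is a coordinate system. Formula~\eqref{key} also gives
\[
\langle X,Y\rangle^\wedge=X(\hat v)^T\eta\,Y(\hat v),\qquad e(\hat v)=\delta_\kappa,
\]
\[
(X\cdot Y)(\hat v)=\bigl(X\cdot(Y\cdot\p_\kappa)\bigr)(v)=\omega(X)\,Y(\hat v).
\]
The first line says that $\hat\eta=\eta$ and $e=\hat\p_\kappa$, which proves~A1. The second
says that $\hat\omega=\omega$, whence $\hat\cU=\cU$.

The tensor $\hat c(X,Y,Z)=\langle X\cdot Y\cdot Z,\p_\kappa\cdot\p_\kappa\rangle$ is symmetric.
Since $\hat\omega=dH$, its components are
$\hat c_{\alpha\beta\gamma}=\hat\p_\alpha(\eta H)_{\gamma\beta}$. Thus
$\hat\p_\rho\hat c_{\alpha\beta\gamma}$ is symmetric in $\rho,\alpha$ as well, which
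proves~A2, and $\eta H$ is the Hessian of a potential~$\hat F$, as in~\eqref{legendre}.

Finally, the $\kappa$th column of the last identity in~\eqref{H} is
\[
E(\hat v)=(1+\mu_\kappa-\mu)\,\hat v+R_1\delta_\kappa .
\]
This is~\eqref{euler} with $\hat D=-2\mu_\kappa$, $\hat\mu=\mu$ and $\hat r=R_1\delta_\kappa$;
here $\hat r^\kappa=0$ because $R_1=[\mu,R_1]$ has zero diagonal. The second identity in~A3
now follows from~\eqref{skew}, and the first does not involve the metric.
\end{proof}

\section{Invariance of the monodromy data}\label{secmono}
We now deduce Yang's two theorems from Proposition~\ref{propsame}.

\subsection{The data at $z=0$}
Here $M$ need not be semisimple.

\begin{theorem}[{\cite[Theorem~1]{Yang}}]\label{thmzero}
The matrix $\cY_0=\Theta z^\mu z^R$ is a normalized solution for $S_\kappa(M)$, so $(\mu,R)$
are monodromy data of $S_\kappa(M)$ at $z=0$. The functions
$\hat\theta_{\alpha,m}=\Omega_{\alpha,m;\kappa,0}$ form a calibration of $S_\kappa(M)$
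associated to $(\mu,R)$, with the same matrix~$\Theta$.
\end{theorem}
\begin{proof}
The system~\eqref{system} and the conditions~\eqref{normal} depend on the Frobenius structure
only through $\eta,\omega,\cU,\mu$. So the first assertion follows from~\eqref{same}.

Setting $w=0$ in~\eqref{twopoint} shows that $\hat\theta(z)=\delta_\kappa^T\eta\,(\Theta-I)/z$.
We have $\delta_\kappa^T\eta H=\hat v^T\eta$ by~\eqref{H}, and $d\Theta=z\,dH\,\Theta$. Hence
\[
\hat\theta(0)=\hat v^T\eta,\qquad
d\hat\theta=d\hat v^T\eta\,\Theta,\qquad
e(\hat\theta)=\delta_\kappa^T\eta\,\Theta=\delta_\kappa^T\eta+z\,\hat\theta ,
\]
where the third identity is the second evaluated on $e=\hat\p_\kappa$. These are the three
conditions~\eqref{calib} for $S_\kappa(M)$.
\end{proof}

\subsection{The semisimple case and the data at $z=\infty$}
Now let $M$ be semisimple, with $B$, $u_i$, $h_i$ and~$\ell$ as in Section~\ref{subsecirr}.
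Then $S_\kappa(M)$, having the same product, is semisimple too.

\begin{theorem}[{\cite[Theorem~2]{Yang}}]\label{thminfty}
The functions $u_1,\dots,u_n$ are canonical coordinates of $S_\kappa(M)$, and one may choose
$\hat h_i=\psi_{i\kappa}$. With this choice, the same admissible line~$\ell$, and the normalized
solution $\hat\cY_0=\cY_0$ of Theorem~\ref{thmzero}, we have
\[
\hat\Psi=\Psi,\qquad \hat V=V,\qquad \hat Y_{\rm formal}=Y_{\rm formal},\qquad
\hat S=S,\qquad \hat C=C .
\]
\end{theorem}
\begin{proof}
Since $\hat\cU=\cU$, we may take $\hat U=U$. Start with any square roots~$\hat h_i$ and put
$J=\hat\Psi\Psi^{-1}$. By~\eqref{Psi} and~\eqref{same},
\[
JUJ^{-1}=U,\qquad J^TJ=I .
\]
The $u_i$ are distinct, so $J$ is diagonal with entries~$\pm1$, constant on the connected
set~$B$. After changing the signs of the corresponding~$\hat h_i$ we get $\hat\Psi=\Psi$, and
then $\hat h_i=\hat\psi_{i\kappa}=\psi_{i\kappa}$ because $e=\hat\p_\kappa$.

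It follows that $\hat V=V$ and that the systems~\eqref{gauged} of $M$ and $S_\kappa(M)$
coincide. By uniqueness, so do their solutions $Y_{\rm formal}$, $Y_{\rm right}$ and
$Y_{\rm left}$. As $\hat\Psi\hat\cY_0=\Psi\cY_0$, the relations~\eqref{SC} give $\hat S=S$
and $\hat C=C$.
\end{proof}

\begin{remark}
Since $\eta$ and $\Theta$ are unchanged, \eqref{twopoint} shows that $M$ and $S_\kappa(M)$ have
the same two-point functions, which is~\cite[Corollary~1]{Yang}. For the applications of
Theorems~\ref{thmzero} and~\ref{thminfty} to tensor products and to partition functions we
refer to~\cite[Sections~5 and~7]{Yang}.
\end{remark}

\section{Application. The $\mathbb{P}^1$ and NLS Frobenius manifolds}\label{secexample}
We close by following the argument through~\cite[Example~1]{Yang}. The quantum cohomology
of~$\mathbb{P}^1$ has
\[
F=\tfrac12(v^1)^2v^2+\exp v^2,\qquad E=v^1\p_1+2\p_2,\qquad
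\mu=\diag\bigl(-\tfrac12,\tfrac12\bigr),
\]
with $\iota=1$ and $\eta=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$.
For its standard calibration and $\kappa=2$,
\[
H=\begin{pmatrix} v^1&\exp v^2\\ v^2&v^1\end{pmatrix}
 =\begin{pmatrix} \hat v^2&\hat v^1\\ \log\hat v^1&\hat v^2\end{pmatrix},
\qquad
R=E(H)-H-[H,\mu]=\begin{pmatrix}0&0\\2&0\end{pmatrix}.
\]
The first column of~$H$ is~$v$ and the second is~$\hat v$. In the coordinates~$\hat v$, the
matrix $\eta H$ is the Hessian of
\[
\hat F=\tfrac12\hat v^1(\hat v^2)^2+\tfrac12(\hat v^1)^2\log\hat v^1-\tfrac34(\hat v^1)^2,
\]
the potential of the nonlinear Schr\"odinger (NLS) Frobenius manifold. Its monodromy data,
computed directly in~\cite{CvdLPS}, are therefore those of~$\mathbb{P}^1$.

\end{document}
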